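\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\begin{document}
\title[LD for symmetrised matrices]{Large deviations for symmetrised matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Independent families of bounded $n\times n$ matrices are conjugated by independent uniform permutation matrices. We prove a Large Deviation Principle at speed $n$ for their joint non-commutative distribution, hence for the spectral measure of every self-adjoint polynomial. No sparsity is required. The only assumption bears on each family separately, and it always holds along a subsequence. For diagonal matrices we recover the principle for symmetrised empirical measures. The main tool is a dimension-free inequality: the terms of a trace that obstruct asymptotic freeness over the diagonal have Poisson tails, uniformly in $n$ and in the matrices.
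\end{abstract}
\maketitle

\section{Introduction and results}

All the large deviation statements below concern random variables $Y_n$ with values in a compact metric space. They are said to satisfy a Large Deviation Principle (LDP) with rate function $I$ when, at every point $y$,
\begin{equation}\label{ldp}
\begin{split}
-I(y)&=\lim_{\eta\to0}\liminf_{n\to\infty}\frac1n\log\PP(\dist(Y_n,y)<\eta)\\
&=\lim_{\eta\to0}\limsup_{n\to\infty}\frac1n\log\PP(\dist(Y_n,y)<\eta).
\end{split}
\end{equation}
By compactness this amounts to the usual pair of bounds at speed $n$ with a good rate function. Moreover an LDP holds if and only if $\frac1n\log\EE e^{nF(Y_n)}$ converges for every continuous $F$. See \cite[Theorems 4.1.11, 4.1.18, 4.3.1, 4.4.2]{dz}.

\bigskip

The setting is as follows. A \emph{contraction} is a complex matrix of operator norm at most $1$, and a \emph{family} is a finite tuple of $n\times n$ contractions whose length does not depend on $n$. For each $n$ we are given $r$ independent families $A^1,\dots,A^r$, deterministic or random; the index $n$ is omitted. Let $\sigma_1,\dots,\sigma_r$ be uniform permutations of $[n]=\{1,\dots,n\}$, independent of each other and of the families. Each matrix $A$ of the $s$-th family is replaced by
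\[
\tilde A(i,j)=A(\sigma_s(i),\sigma_s(j)).
\]
We study the joint behaviour of the \emph{symmetrised families} $\tilde A^1,\dots,\tilde A^r$.

Suppose that $r=2$ and that both families consist of the diagonal matrix with entries $x_1,\dots,x_n$. Their joint spectral measure is then distributed as the symmetrised empirical measure $\frac1n\sum_i\delta_{(x_i,x_{\sigma(i)})}$. Trashorras \cite{tr} proved an LDP for it, in order to simplify and extend the results of Adams, Dorlas and K\"onig on Boson systems \cite{ad,ak}. That principle has since become the starting point of the large deviation theory of permutons \cite{bfw}. We ask what becomes of it when the symmetrised objects do not commute. The first instance is the spectrum of $A+PBP^*$, where $P$ is a uniform permutation matrix.

The typical behaviour is understood. After Nica's theorem on permutation matrices \cite{ni}, Male \cite{ma} described the limit by traffic independence, and Au, C\'ebron, Dahlqvist, Gabriel and Male \cite{au} proved asymptotic freeness over the diagonal; see also \cite{af}. As far as we know, large deviations have been obtained only for models that reduce to sparse graphs. The closest works are those of Bordenave and Caputo \cite{bc} on neighbourhood distributions, of Bowen \cite{bo} on colourings along random permutations, and of Bordenave, Guionnet and Male \cite{bgm} on traffic distributions of heavy-tailed matrices. They rest on the fact that short cycles are rare in a sparse random graph. A Fourier or Hadamard matrix has no underlying sparse graph, and concentration on the symmetric group \cite{mau} is no substitute. It bounds the probability that a normalised trace deviates by $\eps$ only by $e^{-c\eps^2n}$, which cannot be neglected at speed $n$.

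\bigskip

We now state our results, in the language of \cite{ma}. A \emph{test graph} is a finite connected directed multigraph $T=(V,E)$ without bridges, each edge of which is labelled by one of the matrices or by its adjoint. Directions are ignored when we speak of connectedness, cycles and bridges. Loops and the one-vertex graph are allowed. If the edge $e$ goes from $e^-$ to $e^+$ and carries the matrix $M_e$, we set
\begin{equation}\label{sum}
\Tr T=\sum_{\phi:V\to[n]}\ \prod_{e\in E}M_e(\phi(e^-),\phi(e^+)),
\end{equation}
and we write $\Tr^0T$ for the same sum restricted to injective maps. A directed cycle gives the trace of a word. Sorting the maps by their level sets gives
\begin{equation}\label{quot}
\Tr T=\sum_\pi\Tr^0(T/\pi),
\end{equation}
where $\pi$ runs over the partitions of $V$ and the test graph $T/\pi$ is obtained by merging the vertices in each block. This system is triangular, so $\Tr^0T$ is in turn an integer combination of the $\Tr(T/\pi)$.

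The edges labelled by one family form a subgraph. The connected components of these $r$ subgraphs that contain an edge are the \emph{pieces} of $T$. The \emph{incidence graph} is the bipartite graph joining each vertex of $T$ to the pieces that contain it. We call $T$ \emph{tree-like} if its incidence graph is a tree. The limit theorems of \cite{ma,au} come from the fact that the other graphs contribute little on average. Our first result shows that they contribute $O(1)$, with Poisson tails.

\begin{theorem}\label{t1}
Let $T$ be a test graph with $k$ vertices which is not tree-like, evaluated on the symmetrised families. For every $n$, all families, every $\lambda\ge0$ and every complex $\theta$ of modulus $1$,
\begin{equation}\label{lap}
\EE\exp\big(\lambda k^{-k}\re(\theta\Tr^0T)\big)\le\exp\Big(\frac{e^{2\lambda}-1}2\Big).
\end{equation}
Consequently $\PP(|\Tr^0T|\ge2k^kt)\le4(e/t)^{t/2}$ for every $t\ge1$.
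\end{theorem}

Next we define the empirical measure. If $T$ has a root $o$, let $T_i$ be the sum \eqref{sum} restricted to $\phi(o)=i$. It lies in the closed unit disc $\DD$ (Lemma \ref{l1}). The \emph{profile} of the site $i$ is the point $\xi_i=(T_i)_T$ of the compact space $\Xi=\DD^{\{\text{rooted test graphs}\}}$. To a list of matrices $M$ we attach
\[
\cL(M)=\frac1n\sum_{i=1}^n\delta_{\xi_i},\qquad\text{and we put}\qquad\cL^n=\cL(\tilde A^1,\dots,\tilde A^r).
\]
Let $\cM$ be the weak closure of the set of all measures $\cL(M)$, over all sizes and all contractions with the given labels. The maps $\cL(M)\mapsto\frac1n\Tr T$ and $\cL(M)\mapsto\frac1n\Tr^0T$ extend continuously to $\cM$; we denote them by $\nu(T)$ and $\nu^0(T)$. Products and complex conjugates of rooted sums are again rooted sums. By the Stone--Weierstrass theorem the numbers $\nu(T)$ therefore determine $\nu$, and $\cM$ is metrised by $\dist(\nu,\nu')=\sum_j2^{-j}|\nu(T^j)-\nu'(T^j)|$ for any enumeration of the test graphs. We call $\nu$ \emph{acyclic} if $\nu^0(T)=0$ whenever $T$ is not tree-like.

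A \emph{colouring} is an element $c$ of $K^n$, with $K$ a finite set. We write $(A,c)$ for the family $A$ enlarged by the diagonal projections $\Pi_\alpha$ on the sets $\{i:c_i=\alpha\}$, $\alpha\in K$. Our assumption on a sequence of families is
\begin{itemize}
\item[(C)] for every finite $K$, if $c$ is uniform on $K^n$ and independent of $A$, then $\cL(A,c)$ satisfies an LDP.
\end{itemize}
This is the matrix analogue of the large deviation convergence of graphs of Borgs, Chayes and Gamarnik \cite{bcg}. For the family $A^s$ we denote the rate function in (C) by $\log|K|-h_s$. Thus $e^{nh_s(\rho)}$ is, to exponential order, the expected number of colourings with $\cL(A^s,c)$ close to $\rho$.

Finally, let $\nu\in\cM$. A \emph{$\nu$-colouring} is a Borel map $\kappa$ from $\Xi$ to a finite set which is continuous $\nu$-almost everywhere. We write $H(\kappa)$ for its Shannon entropy under $\nu$. If $\cL(M^1,\dots,M^r)$ tends to $\nu$ and $c_i=\kappa(\xi_i)$, then $\cL(M^s,c)$ has a limit $\nu^{\kappa,s}$ which depends only on $\nu$, $\kappa$ and $s$ (Lemma \ref{l3}).

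\begin{theorem}\label{t2}
Assume that each of $A^1,\dots,A^r$ satisfies \textup{(C)}. Then $\cL^n$ satisfies an LDP on $\cM$ with rate function
\[
\cI(\nu)=\begin{cases}
\displaystyle\sup_\kappa\Big\{(r-1)H(\kappa)-\sum_{s=1}^rh_s(\nu^{\kappa,s})\Big\}&\text{if $\nu$ is acyclic,}\\
+\infty&\text{otherwise,}
\end{cases}
\]
where $\kappa$ runs over the $\nu$-colourings. The empirical spectral measure of every self-adjoint polynomial in the symmetrised matrices satisfies the LDP obtained by contraction. The joint family $(\tilde A^1,\dots,\tilde A^r)$ again satisfies \textup{(C)}.
\end{theorem}

For applications we need one more definition. Call a deterministic family a \emph{block family} if, after a relabelling of $[n]$, it is a direct sum of tuples of contractions taken from a fixed finite list, and the number of copies of each tuple divided by $n$ converges. Call it \emph{local} if, for every $\eps>0$, it is eventually within $\eps n$ of a block family in trace norm. Examples are diagonal matrices with convergent joint spectral measure, Toeplitz matrices with bounded symbols, and typical restrictions to boxes of finite range ergodic operators on $\mathbb Z^d$. We write $\mu_A$ for the spectral measure of $A$ and $\boxplus$ for free convolution.

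\begin{theorem}\label{t3}
\textup{(1)} Condition \textup{(C)} holds, so that Theorem \ref{t2} applies, for:
\begin{itemize}
\item[(a)] every local family;
\item[(b)] a uniform permutation matrix;
\item[(c)] $UDU^*$, where $U$ is Haar unitary and $D$ is a deterministic family whose normalised $*$-moments converge.
\end{itemize}

\textup{(2)} Let $A,B$ be deterministic Hermitian contractions all of whose powers have a constant diagonal, and let $P$ be a uniform permutation matrix. For every $k$ there is a constant $C_k$, depending only on $k$, such that for all $t\ge1$
\[
\PP\Big(\Big|\Tr(A+PBP^*)^k-n\int x^k\,d(\mu_A\boxplus\mu_B)\Big|\ge C_kt\Big)\le4(e/t)^{t/2}.
\]
In particular, for every $\eps>0$ there are $c>0$ and $n_0$, depending only on $\eps$, such that the Wasserstein distance satisfies
\[
\PP\big(W_1(\mu_{A+PBP^*},\mu_A\boxplus\mu_B)>\eps\big)\le e^{-cn\log n}\qquad(n\ge n_0).
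\]
\end{theorem}

\noindent{\bf Remarks}\\
1) Only the factor $k^{-k}$ can be improved in \eqref{lap}. Let both families be the adjacency matrix of a perfect matching, and let $T$ have two vertices joined by one edge of each family. Then $\Tr^0T$ is twice the number of common edges of two random matchings. This number is asymptotically Poisson with mean $1/2$, so the right side of \eqref{lap} is the Laplace transform of the limit of $\Tr^0T$. The two matchings coincide with probability $e^{-(1/2+o(1))n\log n}$, so the speed in Theorem \ref{t3}(2) is optimal as well. That statement covers vertex-transitive graphs, circulant matrices, and $FDF^*$ for real diagonal $D$ and any unitary $F$ with entries of equal modulus.\\
2) Condition (C) is necessary if the conclusion of Theorem \ref{t2} is to hold when a uniform colouring is added as a further family. Every sequence of families satisfies (C) along a subsequence, by \cite[Lemma 4.1.23]{dz} and a diagonal extraction. Our proofs are valid along subsequences.\\
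3) Take two diagonal matrices with finitely many values and let $\kappa=(x,y)$ be the pair of entries. Then $h_1=H(y|x)$ and $h_2=H(x|y)$, so the expression in braces is the mutual information of $x$ and $y$. This is the relative entropy in \cite[Theorem 1]{tr}. In general the form of $\cI$ is modelled on Bowen's $f$-invariant \cite{bo}. By Varadhan's lemma, Theorem \ref{t2} extends to permutations weighted by $e^{nF(\cL^n)}$ with $F$ continuous. This includes the permanental weights $\prod_iw(x_i,x_{\sigma(i)})$ of Boson systems, for $w$ positive and continuous on a compact set.\\
4) Two harder problems are not solved here. The first is a full LDP at the next speed $n\log n$, where measures that are not acyclic become visible. It contains the question whether the upper limit defining sofic dimension \cite{dkp} is a limit. The second is the analogue of Theorem \ref{t2} for Haar unitary conjugation at speed $n^2$; see \cite{bicg} and the recent discussions in \cite{ghr,je}.

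\bigskip

Sections 2, 3 and 4 contain the proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}, in that order.

\section{Proof of Theorem 1}

We cut the graph open at a vertex in such a way that, conditionally, $\Tr^0T$ becomes a linear statistic of one permutation whose coefficient matrix is a contraction.

\subsection{Two inequalities}

We use two published results. Mingo and Speicher \cite{ms} proved that, for every connected multigraph $T$ without bridges whose edges carry $n\times n$ contractions,
\begin{equation}\label{ms}
|\Tr T|\le n.
\end{equation}
Carlen, Lieb and Loss \cite{cll} proved that, if $f$ is a nonnegative $m\times m$ matrix and $\sigma$ is a uniform permutation of $[m]$,
\begin{equation}\label{cll}
\EE\prod_{i=1}^mf(i,\sigma(i))\le\prod_{i=1}^m\Big(\frac1m\sum_{j=1}^mf(i,j)^2\Big)^{1/2}.
\end{equation}

The next lemma is implicit in \cite{ms}. We deduce it from \eqref{ms}.

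\begin{lemma}\label{l1}
Let $G$ be a connected directed multigraph whose edges carry contractions. Let $u,v$ be vertices, possibly equal, such that $G$ has no bridge once an edge $uv$ is added. Let $b(i,j)$ be the sum \eqref{sum} restricted to $\phi(u)=i$ and $\phi(v)=j$. Then $b$ is a contraction. In particular $|T_i|\le1$ for every rooted test graph.
\end{lemma}

\noindent{\bf Proof}
Take $2m$ copies of $G$, conjugate the matrix entries in every second copy, and glue the copies into a necklace, alternately at $v$ and at $u$. The sum attached to this graph is $\Tr(bb^*)^m$. Every edge of $G$ lies on a cycle of $G+uv$. If that cycle uses the added edge, replace this edge by a walk through the other copies. Hence the necklace has no bridge, and \eqref{ms} gives $\|b\|^{2m}\le n$. Let $m\to\infty$. When $u=v$ is the root of $T$, the matrix $b$ is diagonal with entries $T_i$. \hfill$\Box$

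\begin{lemma}\label{l2}
If $b$ is an $m\times m$ contraction, $\sigma$ is a uniform permutation of $[m]$ and $\lambda\ge0$, then
\[
\EE\exp\Big(\lambda\re\sum_ib(i,\sigma(i))\Big)\le\exp\Big(\frac{e^{2\lambda}-1}2\Big).
\]
\end{lemma}

\noindent{\bf Proof}
Put $x_{ij}=\re b(i,j)$ and $u=2\lambda$. Since $b$ is a contraction, $|x_{ij}|\le1$, $\sum_{i,j}x_{ij}\le m$ and $\sum_{i,j}x_{ij}^2\le m$. The exponential series gives $e^{ux}-1\le ux+x^2(e^u-1-u)$ for $|x|\le1$. By \eqref{cll} and $1+a\le e^a$, the logarithm of the expectation is at most
\[
\frac1{2m}\sum_{i,j}(e^{ux_{ij}}-1)\le\frac12\big(u+(e^u-1-u)\big)=\frac{e^{u}-1}2.
\]
\hfill$\Box$

\subsection{Decoupling}

We may condition on the families. Since $T$ is not tree-like, some edge of its incidence graph lies on a cycle. Say that this edge joins the vertex $v$ to a piece of the $s$-th family. Split $v$ in two: a new vertex $v'$ receives all the ends at $v$ of edges of the $s$-th family, and $v$ keeps the other ends. Call the resulting graph $G$. It is connected, because the incidence graph remains connected when the chosen edge is removed. Every cycle of $T$ lifts to a cycle of $G+vv'$. Hence $G+vv'$ has no bridge.

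We enforce injectivity by a random partition, as in decoupling \cite{dg} and colour-coding \cite{ayz}. Assign the sites of $[n]$ independently and uniformly to $k$ classes $(I_u)_{u\in V}$. Let $X$ be the sum \eqref{sum} restricted to the maps with $\phi(u)\in I_u$ for all $u$. A given map satisfies this condition with probability $k^{-k}$ if it is injective, and with probability $0$ otherwise. Therefore
\begin{equation}\label{dec}
k^{-k}\Tr^0T=\EE[X\mid\sigma_1,\dots,\sigma_r].
\end{equation}

Now condition instead on the classes, on the permutations other than $\sigma_s$, and on the restriction of $\sigma_s$ to $[n]\setminus I_v$. This determines the set $J=\sigma_s(I_v)$, and $\sigma_s$ is a uniform bijection from $I_v$ to $J$. It also determines the contraction
\[
R(i,j)=\mathbf 1\{i\notin I_v,\ j=\sigma_s(i)\}.
\]
Put matrices on $G$ as follows. Edges of the other families keep their symmetrised matrices. An edge of the $s$-th family with label $A$ carries
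\begin{itemize}
\item $RAR^*$ if neither end is $v'$;
\item $AR^*$ if only its tail is $v'$, and $RA$ if only its head is $v'$;
\item $A$ if it is a loop at $v'$.
\end{itemize}
At every vertex $u\ne v'$ add a loop carrying the projection on $I_u$. All these matrices are contractions and are fixed by the conditioning. Let $b$ be the matrix of Lemma \ref{l1} for the pair $(v,v')$. The classes are disjoint, so $\phi(u)\notin I_v$ for $u\in V\setminus\{v\}$, and by construction
\[
X=\sum_{i\in I_v}b(i,\sigma_s(i)).
\]
The restriction of $\theta b$ to $I_v\times J$ is a contraction. Lemma \ref{l2} thus bounds the conditional expectation of $e^{\lambda\re(\theta X)}$ by the right side of \eqref{lap}; if $I_v$ is empty this is trivial. Taking expectations and applying Jensen's inequality to \eqref{dec} proves \eqref{lap}.

With $\lambda=\frac12\log t$, Markov's inequality gives $\PP(\re(\theta\Tr^0T)\ge k^kt)\le(e/t)^{t/2}$. Summing over $\theta\in\{\pm1,\pm i\}$ gives the tail bound. \hfill$\Box$

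\section{Proof of Theorem 2}

By Theorem \ref{t1}, only tree-like graphs matter at speed $n$. Their rooted sums can be computed recursively, using one family at a time. We record the intermediate results in a colouring, and then count colourings.

\subsection{Colourings}

Write $\|\cdot\|_1$ for the trace norm. Suppose that the contraction $M$ on one edge of a rooted test graph is replaced by a contraction $M'$, and let $T'_i$ be the new rooted sums. Then
\begin{equation}\label{lip}
\max_i|T_i-T'_i|\le\|M-M'\|,\qquad\sum_i|T_i-T'_i|\le\|M-M'\|_1.
\end{equation}
The first bound follows from linearity and Lemma \ref{l1}. For the second, add at the root a loop carrying a diagonal matrix of suitable phases. The left side then equals $\sum_{i,j}(M-M')(i,j)\,b(i,j)$, where $b$ is the contraction given by Lemma \ref{l1} for the graph with that edge removed. In particular $\cL$ is uniformly continuous for the norm $\frac1n\|\cdot\|_1$, with a modulus that does not depend on $n$.

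\begin{lemma}\label{l3}
Let $\nu\in\cM$ and let $\kappa$ be a $\nu$-colouring. There are measures $\nu^{\kappa,s}$ with the following property. For every $\eta>0$ there is $\eta'>0$ such that, if $\dist(\cL(M^1,\dots,M^r),\nu)<\eta'$ and $c_i=\kappa(\xi_i)$, then $\dist(\cL(M^s,c),\nu^{\kappa,s})<\eta$ for every $s$.
\end{lemma}

\noindent{\bf Proof}
Let $T$ be a test graph for $(M^s,c)$. The $\Pi_\alpha$ are diagonal, so after merging vertices we may assume that they are carried by loops. Given $\delta>0$, choose for each colour a polynomial $q_\alpha$ in finitely many coordinates of $\Xi$ and their conjugates such that $|q_\alpha|\le1$ and
\[
\int|q_\alpha-\mathbf 1_{\kappa=\alpha}|\,d\nu<\delta.
\]
The integrand is bounded and continuous $\nu$-almost everywhere, so the same inequality holds for all measures close to $\nu$. For such measures, by \eqref{lip}, replacing each $\Pi_\alpha$ by the diagonal matrix $(q_\alpha(\xi_i))_i$ changes $\frac1n\Tr T$ by at most $|E|\delta$. The result is a fixed linear combination of normalised sums of test graphs for $(M^1,\dots,M^r)$, obtained by attaching rooted graphs at the vertices. It is therefore continuous in $\cL(M^1,\dots,M^r)$. As $\delta$ is arbitrary, $\frac1n\Tr T$ has a limit when $\cL(M^1,\dots,M^r)\to\nu$. This holds for every $T$, which proves the lemma. \hfill$\Box$

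\bigskip

Given $\nu$ and $\kappa:\Xi\to K$, define for families $M^1,\dots,M^r$
\[
\cC_\eta=\big\{c\in K^n:\dist(\cL(M^s,c),\nu^{\kappa,s})<\eta\text{ for all }s\big\},
\]
and put $J(\nu,\kappa)=(r-1)H(\kappa)-\sum_sh_s(\nu^{\kappa,s})$.

\begin{lemma}\label{l4}
For the symmetrised families,
\[
\lim_{\eta\to0}\liminf_{n\to\infty}\frac1n\log\EE|\cC_\eta|=\lim_{\eta\to0}\limsup_{n\to\infty}\frac1n\log\EE|\cC_\eta|=-J(\nu,\kappa).
\]
\end{lemma}

\noindent{\bf Proof}
Let $\Gamma_u$ be the set of colourings with vector of colour frequencies $u$. There are at most $(n+1)^{|K|}$ such vectors, and $|\Gamma_u|=e^{nH(u)+O(\log n)}$. Let $p_s(u,\eta)$ be the probability that $\dist(\cL(A^s,c),\nu^{\kappa,s})<\eta$ when $c$ is uniform on $\Gamma_u$ and independent of $A^s$. For a fixed colouring $c$ we have $\cL(\tilde A^s,c)=\cL(A^s,c\circ\sigma_s^{-1})$, and these $r$ measures are independent. Hence
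\begin{equation}\label{count}
\EE|\cC_\eta|=\sum_u|\Gamma_u|\prod_{s=1}^rp_s(u,\eta).
\end{equation}
By (C), the exponential growth rate of $N_s(\eta)=\sum_u|\Gamma_u|p_s(u,\eta)$ tends to $h_s(\nu^{\kappa,s})$ as $\eta\to0$, in the sense of \eqref{ldp}. Moreover $p_s(u,\eta)>0$ forces $u$ to be close to the law of $\kappa$ under $\nu$, uniformly as $\eta\to0$. Inserting $p_s(u,\eta)\le N_s(\eta)/|\Gamma_u|$ in \eqref{count} gives the upper bound.

For the lower bound assume that $J(\nu,\kappa)$ is finite, fix $\eta$, and let $\eta'$ be small. For each $s$ and large $n$ choose $u_s$ with
\[
|\Gamma_{u_s}|\,p_s(u_s,\eta')\ge(n+1)^{-|K|}N_s(\eta')>0.
\]
Uniform elements of $\Gamma_{u_s}$ and $\Gamma_{u_1}$ can be coupled so as to differ at no more than $n|u_s-u_1|_1$ sites: apply the same uniform permutation to two fixed colourings. By \eqref{lip}, it follows that $p_s(u_1,\eta)\ge p_s(u_s,\eta')$ when $\eta'$ is small enough. Keep only the term $u=u_1$ in \eqref{count}, then let $n\to\infty$ and $\eta'\to0$. \hfill$\Box$

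\subsection{An approximation result}

The next lemma is deterministic. It provides a colouring that certifies the sums of given tree-like graphs and is almost determined by the matrices.

\begin{lemma}\label{l5}
Let $\nu\in\cM$, let $\cF$ be a finite set of tree-like test graphs, and let $\eps>0$. There are a $\nu$-colouring $\kappa$ and $\eta>0$ such that, for every $n$ and all families $M^1,\dots,M^r$,
\begin{enumerate}
\item $|\cC_\eta|\le e^{\eps n}$;
\item if $\cC_\eta$ is not empty, then $|\frac1n\Tr T-\nu(T)|\le\eps$ for all $T\in\cF$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof}
\underline{\it Step 1: the recursion.} Let $T$ be a rooted tree-like graph with at least one edge, and let $G$ be a piece containing the root. Since the incidence graph is a tree, every cycle of $T$ lies in one piece. Hence $G$ has no bridge. Deleting its edges leaves disjoint tree-like test graphs, one rooted at each vertex of $G$, each with fewer edges than $T$. The rooted sum of $T$ is that of $G$ with a loop added at each vertex, carrying the diagonal matrix of the rooted sums of the graph attached there.

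Choose roots in $\cF$ and enlarge it to a list $T^1,\dots,T^m$, where $T^1$ is the one-vertex graph without edges and each later $T^j$ is built in this way from earlier ones. Identify $T^j$ with the vector $(T^j_i)_i\in\DD^n$. Then
\[
T^j=\Phi_j(T^1,\dots,T^{j-1}),\qquad\Phi_j:(\DD^n)^{j-1}\to\DD^n,
\]
where $\Phi_j$ involves a single family $M^{s_j}$. We take $\Phi_1$ constant and $s_1=1$. By \eqref{lip} there is $L\ge1$, depending only on the list, such that the change in $\Phi_j$ is at most $L$ times the largest change in its arguments. This holds both in the maximum norm and in the norm $|z|_1=\frac1n\sum_i|z_i|$.

\underline{\it Step 2: the colouring.} Let $\eps_0=\eps/(5mL^m)$ and let $\lambda_j$ be the law under $\nu$ of the coordinate of $\Xi$ indexed by $T^j$. We make the following choices for $j=m,m-1,\dots,1$, in this order.
\begin{itemize}
\item Choose $0<\eps_j\le\eps_0$ such that $LR_l\eps_j\le\delta_l/2$ for all $l>j$.
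\item Choose a map $g_j$ from $\DD$ onto a finite set $K_j\subset\DD$, continuous $\lambda_j$-almost everywhere, with $|g_j(x)-x|\le\eps_j$. For instance, use the cells of a fine square grid whose lines are $\lambda_j$-null.
\item Choose $0<\delta_j\le\min(\eps_0,\frac12)$ such that $H(\delta_j,1-\delta_j)+\delta_j\log|K_j|\le\eps/m$.
\item For $\alpha\in K_j$ and $y\in\mathbb C$ put
\[
\psi_j(\alpha,y)=\max\big\{0,\,1-R_j\dist(y,\DD\setminus g_j^{-1}(\alpha))\big\},
\]
with $R_j$ so large that $\int\psi_j(g_j(x),x)\,d\lambda_j(x)<\delta_j/2$. This is possible by dominated convergence.
\end{itemize}
The function $\psi_j$ is $R_j$-Lipschitz in $y$, and it equals $1$ if $y\in\DD$ and $g_j(y)\ne\alpha$. Let $K=K_1\times\dots\times K_m$, and let $\kappa$ be the $\nu$-colouring whose $j$-th component is $g_j$ applied to the coordinate indexed by $T^j$.

\underline{\it Step 3: the neighbourhood.} For any colouring $c=(c^1,\dots,c^m)\in K^n$ put
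\[
y^j=\Phi_j(c^1,\dots,c^{j-1}),\qquad D_j=\frac1n\sum_i\psi_j(c^j_i,y^j_i),\qquad\bar c^{\,j}=\frac1n\sum_ic_i^j.
\]
The diagonal matrix with entries $c^l_i$ is a fixed linear combination of the colour projections. Hence $y^j_i$ is a fixed linear combination of coordinates of the profile of $i$ for $(M^{s_j},c)$. The indicators of the colours are coordinates of this profile too. It follows that $D_j$ and $\bar c^{\,j}$ are continuous functions of $\cL(M^{s_j},c)$.

To evaluate these functions at $\nu^{\kappa,s_j}$, take families with $\cL(M^1,\dots,M^r)\to\nu$ and $c_i=\kappa(\xi_i)$. Then $\max_i|y^j_i-T^j_i|\le L\max_{l<j}\eps_l$, so
\[
D_j\le\frac1n\sum_i\psi_j(g_j(T^j_i),T^j_i)+\frac{\delta_j}2.
\]
The limit of $D_j$ is therefore less than $\delta_j$. The limit of $\bar c^{\,j}$ is within $\eps_0$ of $\nu(T^j)$. By continuity there is $\eta>0$ such that, for all families and every $c\in\cC_\eta$,
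\begin{equation}\label{open}
D_j<\delta_j\quad\text{and}\quad|\bar c^{\,j}-\nu(T^j)|<2\eps_0\qquad(1\le j\le m).
\end{equation}

\underline{\it Step 4: conclusion.} Let $c\in\cC_\eta$. By \eqref{open}, $c^j_i=g_j(y^j_i)$ at all but at most $\delta_jn$ sites. Once the matrices and $c^1,\dots,c^{j-1}$ are given, $y^j$ is known. The number of possibilities for $c^j$ is then at most
\[
\sum_{l\le\delta_jn}\binom nl|K_j|^l\le e^{\eps n/m}.
\]
This proves (1). For (2), let $e_j=|c^j-T^j|_1$. We have
\[
e_j\le|c^j-y^j|_1+|y^j-T^j|_1\le\eps_j+2\delta_j+L\max_{l<j}e_l,
\]
whence $e_j\le3mL^m\eps_0$. Together with \eqref{open} this gives $|\frac1n\Tr T^j-\nu(T^j)|\le5mL^m\eps_0=\eps$. \hfill$\Box$

\subsection{Proof of the LD bounds}

We verify \eqref{ldp} at each $\nu\in\cM$. By Theorem \ref{t1}, if $T$ is not tree-like and $\eps>0$, then for some $c>0$ and all large $n$
\begin{equation}\label{super}
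\PP(|\Tr^0T|\ge\eps n)\le e^{-cn\log n}.
\end{equation}

\subsubsection{Proof of the lower bound}

Assume that $\cI(\nu)<\infty$, so that $\nu$ is acyclic, and let $U$ be a neighbourhood of $\nu$.

Every $\Tr T$ is a fixed integer combination of terms $\Tr S$ with $S$ tree-like and of terms $\Tr^0S'$ with $S'$ not tree-like. This follows by induction on the number of vertices. Indeed there is nothing to prove if $T$ is tree-like, and by \eqref{quot} the difference $\Tr T-\Tr^0T$ is always an integer combination of sums of graphs with fewer vertices. The same identities hold for $\nu$. Hence there are a finite set $\cF$ of tree-like graphs and a finite set $\cF'$ of other graphs such that, for all small $\eps$, the conditions
\[
\Big|\frac1n\Tr S-\nu(S)\Big|\le\eps\quad(S\in\cF),\qquad\Big|\frac1n\Tr^0S'\Big|<\eps\quad(S'\in\cF')
\]
imply $\cL^n\in U$.

Take $\kappa$ and $\eta$ from Lemma \ref{l5}. Its two conclusions and \eqref{super} give, for some $c>0$ and large $n$,
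\[
\PP(\cL^n\in U)\ge\PP(\cC_\eta\ne\emptyset)-e^{-cn\log n}\ge e^{-\eps n}\,\EE|\cC_\eta|-e^{-cn\log n}.
\]
Since $\cC_\eta$ increases with $\eta$, Lemma \ref{l4} yields
\[
\liminf_{n\to\infty}\frac1n\log\PP(\cL^n\in U)\ge-\eps-J(\nu,\kappa)\ge-\eps-\cI(\nu).
\]
Let $\eps\to0$.

\subsubsection{Proof of the upper bound}

If $\nu$ is not acyclic, then $\nu^0(T)\ne0$ for some $T$ which is not tree-like. By \eqref{super}, a small ball around $\nu$ has probability at most $e^{-cn\log n}$.

Suppose that $\nu$ is acyclic, and let $\kappa$ be any $\nu$-colouring. By Lemma \ref{l3}, for every $\eta>0$ there is $\eta'>0$ such that $\dist(\cL^n,\nu)<\eta'$ implies $\cC_\eta\ne\emptyset$. Thus
\[
\PP(\dist(\cL^n,\nu)<\eta')\le\EE|\cC_\eta|.
\]
By Lemma \ref{l4}, the second limit in \eqref{ldp} is at most $-J(\nu,\kappa)$. Taking the supremum over $\kappa$ completes the proof of the LDP.

The spectral measure of a fixed self-adjoint polynomial is supported in a fixed interval, and its moments are linear combinations of the numbers $\frac1n\Tr T$. It is thus a continuous function of $\cL^n$, and the contraction principle applies.

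Finally, add as an $(r+1)$-th family the projections of an independent uniform colouring. Its law is unchanged by symmetrisation. It satisfies (C) by Sanov's theorem, because $\cL$ of two colourings is a continuous function of their joint frequencies. The LDP for these $r+1$ families is condition (C) for $(\tilde A^1,\dots,\tilde A^r)$. \hfill$\Box$

\section{Proof of Theorem 3}

\subsection{Families satisfying (C)}

We use the following consequence of the Laplace criterion recalled after \eqref{ldp}. Suppose that for each $\eps>0$ the variables $Y_n$ can be coupled with variables $Y_n^\eps$ satisfying an LDP, in such a way that $\frac1n\log\PP(\dist(Y_n,Y_n^\eps)>\eps)\to-\infty$. Then $Y_n$ satisfies an LDP.

\medskip

(a) Consider first a block family. Test graphs are connected, so $\cL(A,c)$ is the average of the measures of the coloured blocks, weighted by their sizes. It is therefore a continuous function of the numbers of blocks of each kind carrying each colouring, divided by $n$. These numbers form finitely many independent multinomial vectors, and after division by $n$ they satisfy an LDP by Stirling's formula. So block families satisfy (C). By \eqref{lip} and the approximation principle, so do local families.

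\medskip

(b) Let $Z$ be the number of cycles of the permutation. Relabelling the sites does not change the law of a uniform colouring, so we may list the cycles one after another. The matrix then differs from the cyclic shift in at most $Z$ rows, hence by at most $2Z$ in trace norm. For every positive integer $a$ we have $\EE a^Z=\binom{n+a-1}{a-1}$, which is a polynomial in $n$. Hence $\frac1n\log\PP(Z>\eps n)\to-\infty$ for every $\eps>0$. The cyclic shift is local, and (C) follows from (a) and \eqref{lip}.

\medskip

(c) Fix $c$ and a test graph $T$. By \eqref{lip}, $\frac1n\Tr T$ is a $2|E|n^{-1/2}$-Lipschitz function of $U$ for the Hilbert--Schmidt norm. An $L$-Lipschitz function on the unitary group deviates from its mean by $\eps$ with probability at most $Ce^{-n\eps^2/(CL^2)}$, where $C$ is universal \cite{mm}. So $\frac1n\Tr T$ concentrates around its mean at speed $n^2$, uniformly in $c$.

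To compute this mean, assume that the colours are carried by loops and expand by \eqref{quot}. The law of $UDU^*$ is invariant under permutations. For each graph $S$ that appears, $\EE\Tr^0S$ is therefore the product of two factors. The first is $\EE\Tr^0S'$, where $S'$ is $S$ without its colour loops. The second is the proportion of injective maps that respect these loops. It is zero if some vertex has loops of two different colours, and otherwise it is within $O(1/n)$ of a monomial in the colour frequencies.

By the theorem of C\'ebron, Dahlqvist and Male \cite{cdm}, convergence of the $*$-moments of $D$ implies convergence of $\frac1n\EE\Tr S'$ for every connected graph $S'$ evaluated on $UDU^*$. Hence $\frac1n\EE\Tr^0S'$ converges too. Thus $\cL(UDU^*,c)$ is superexponentially close to a continuous function of the colour frequencies, and these satisfy an LDP by Sanov's theorem.

\subsection{Matrices with constant diagonals}

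\begin{lemma}\label{l6}
Let $A_1,\dots,A_l$ and $B_1,\dots,B_l$ be two families of contractions with zero diagonals. Then $\Tr(\tilde A_1\tilde B_1\cdots\tilde A_l\tilde B_l)$ is a sum of terms $\Tr^0S$, at most one for each partition of a set of size $2l$, where $S$ is not tree-like and has at most $2l$ vertices.
\end{lemma}

\noindent{\bf Proof}
Apply \eqref{quot} to the alternating cycle of length $2l$. In every quotient $S$, each vertex meets edges of both families, so it has degree $2$ in the incidence graph. If that graph is a tree, its leaves must therefore be pieces. Such a piece has a single vertex, so its edges are loops. The diagonals vanish, hence $\Tr^0S=0$. \hfill$\Box$

\bigskip

Call a polynomial $f(x)$ centred if $\int f\,d\mu_A=0$, and a polynomial $g(y)$ centred if $\int g\,d\mu_B=0$. By assumption the matrices $f(A)$ and $g(B)$ then have zero diagonals.

Modulo commutators, a word in $x$ and $y$ is either a polynomial in one variable or a product $f_1(x)g_1(y)\cdots f_l(x)g_l(y)$. Write each factor as a constant plus a centred polynomial and expand. Every term except the fully centred one has fewer alternations, once neighbouring factors in the same variable are merged cyclically. By induction, $(x+y)^k$ is congruent to a constant $m_k$ plus a linear combination of centred polynomials in one variable and of cyclically alternating products of at most $k$ centred polynomials. The number of terms, the coefficients, and the norms of the polynomials on $[-1,1]$ are bounded in terms of $k$.

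The free product of $\mu_A$ and $\mu_B$ is a tracial state that vanishes on all these centred terms. Hence $m_k=\int x^k\,d(\mu_A\boxplus\mu_B)$. Evaluate the same identity on the matrices and take traces. The centred polynomials in one variable have trace zero. Since $A+PBP^*$ and $\tilde A+\tilde B$ have equally distributed spectra, Lemma \ref{l6} shows that
\[
R=\Tr(A+PBP^*)^k-nm_k
\]
is distributed as a linear combination of terms $\Tr^0S$ covered by Theorem \ref{t1}. The graphs have at most $k$ vertices, and the sum of the moduli of the coefficients is bounded in terms of $k$. By convexity of the exponential, \eqref{lap} holds with $2R/C_k$ in place of $k^{-k}\Tr^0T$, for a suitable $C_k$. The tail bound follows as in Section 2.2.

Finally, both $\mu_{A+PBP^*}$ and $\mu_A\boxplus\mu_B$ are supported in $[-2,2]$. Given $\eps$, by compactness there are $k_0$ and $\delta>0$ such that two probability measures on this interval are within $\eps$ for $W_1$ whenever their first $k_0$ moments are within $\delta$. Apply the tail bound with $t=\delta n/C_k$ for each $k\le k_0$. \hfill$\Box$

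\end{document}
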